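\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Flag quasi-geometric subdivisions]{Local $h$-vectors of flag quasi-geometric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local $h$-polynomial of a flag quasi-geometric subdivision of a simplex need not be $\gamma$-positive, or even unimodal. This settles a question left open by Athanasiadis in 2012. For the tetrahedron we determine all local $h$-vectors of such subdivisions: every vector $(0,a,b,a,0)$ of nonnegative integers occurs. For a simplex with $d\ge 4$ vertices, each local $\gamma$-coefficient $\xi_k$ with $2\le k\le d/2$ can be arbitrarily negative, even if a single edge violates the vertex-induced condition. Finally, we prove that flagness restricts the local $h$-vectors of quasi-geometric subdivisions if and only if $d\ge 5$.

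\medskip
\noindent\textbf{AMS Classification 2020: 05E45, 13F55, 52B05}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
All simplicial complexes are finite, and we use the following conventions.
\begin{itemize}
\item $[d]\coloneqq\{1,\ldots,d\}$, and $2^V$ is the simplex on a finite set $V$. We abbreviate $\{1,2,4\}$ to $124$, an edge $\{x,y\}$ to $xy$, and a singleton $\{v\}$ to $v$.
\item $K*K'$ is the join of two complexes, $v*K$ is the cone over $K$ with apex $v$, and $\lk_K(E)$ is the link of a face $E$.
\item $\partial K$ is the boundary of a triangulated ball $K$. Faces of $K$ outside $\partial K$ are \emph{interior}.
\end{itemize}
For a complex $K$ of dimension $d-1$, put $h(K,t)\coloneqq\sum_{E\in K}t^{|E|}(1-t)^{d-|E|}$.

\section{Introduction}
A polynomial $f(t)=\sum_{i=0}^d a_it^i$ with $a_i=a_{d-i}$ for all $i$ is called \emph{palindromic}. Such a polynomial has exactly one expansion of the form
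\[
f(t)=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_k\,t^k(1+t)^{d-2k},
\]
and it is \emph{$\gamma$-positive} if no $\gamma_k$ is negative. In that case $f$ is \emph{unimodal}, meaning that $a_0\le a_1\le\cdots\le a_{\lfloor d/2\rfloor}$.

In the enumeration of faces, $\gamma$-positivity is tied to flagness. A complex is \emph{flag} if every clique of its graph is a face. Gal \cite{Gal} conjectured that the $h$-polynomial of a flag sphere is $\gamma$-positive. In dimension three this is a theorem of Davis and Okun \cite{DO}, and a proof in all dimensions was recently given by Choi \cite{Choi}.

There is a parallel local theory. To a subdivision $\Gamma$ of a simplex $2^V$ with $d$ vertices, Stanley \cite{Sta} attached the \emph{local $h$-polynomial}
\begin{equation}\label{eq:local}
\ell_V(\Gamma,t)=\sum_{i=0}^d\ell_i(\Gamma)t^i\coloneqq\sum_{F\subseteq V}(-1)^{d-|F|}h(\Gamma_F,t),
\end{equation}
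where $\Gamma_F$ is the restriction of $\Gamma$ to the face $F$. It is palindromic, and the coefficients $\xi_k(\Gamma)$ of its $\gamma$-expansion form the \emph{local $\gamma$-vector}. Its further properties depend on the place of $\Gamma$ in the hierarchy
\[
\text{regular}\ \Longrightarrow\ \text{geometric}\ \Longrightarrow\ \text{vertex-induced}\ \Longrightarrow\ \text{quasi-geometric}.
\]
The last two classes are defined in Section \ref{sec:background}.

Stanley proved nonnegativity for quasi-geometric subdivisions and unimodality for regular ones. He conjectured unimodality for all quasi-geometric subdivisions, and Athanasiadis \cite[Example 3.4]{Ath} found a counterexample. Juhnke-Kubitzke, Murai and Sieg \cite{JMS} then showed that every palindromic vector of nonnegative integers with $\ell_0=0$ is the local $h$-vector of a quasi-geometric subdivision. In contrast, Larson and Stapledon \cite{LS} proved that $\ell_1\le\ell_2$ for vertex-induced subdivisions with $d\ge3$.

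The non-unimodal examples just mentioned use stellar subdivisions of facets, so they are not flag. Here a subdivision is \emph{flag} if all of its restrictions $\Gamma_F$ are flag complexes. For such subdivisions Athanasiadis proposed the following strengthening of Gal's conjecture; see also the survey \cite{AthGamma}.

\begin{conj}[{\cite[Conjecture 5.4]{Ath}}]\label{conj:local}
The local $h$-polynomial of a flag vertex-induced subdivision of a simplex is $\gamma$-positive.
\end{conj}

He verified it for the tetrahedron \cite[Proposition 5.7]{Ath}. He also pointed out, in \cite[Section 5]{Ath}, that he knew no counterexample in the larger class of flag quasi-geometric subdivisions.

\begin{prob}\label{prob:main}
Does every flag quasi-geometric subdivision of a simplex have a nonnegative local $\gamma$-vector?
\end{prob}

To our knowledge, even unimodality was undecided for this class. We show that both properties fail. For the tetrahedron, flagness places no restriction at all on the local $h$-vector of a quasi-geometric subdivision. Our examples are not vertex-induced, and we do not settle Conjecture \ref{conj:local}. They show that its vertex-induced hypothesis cannot be dropped, even at one edge.

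In Section \ref{sec:tetra}, we solve Problem \ref{prob:main} and classify the local $h$-vectors for $d=4$ (Theorem \ref{thm:tetra}). In Section \ref{sec:higher}, we make any chosen $\xi_k$ with $2\le k\le d/2$ arbitrarily negative (Theorem \ref{thm:higher}). In Section \ref{sec:restriction}, we prove that the characterization in \cite{JMS} remains valid for flag subdivisions exactly when $d\le4$ (Corollary \ref{cor:dichotomy}). Section \ref{sec:spheres} discusses the corresponding spheres.

\section{Subdivisions of a simplex}\label{sec:background}
Let $V$ be a set with $d\ge1$ elements. A \emph{subdivision} of $2^V$ is a complex $\Gamma$ with a \emph{carrier map} $\sigma\colon\Gamma\to2^V$ such that, for each $F\subseteq V$,
\begin{itemize}
\item $\Gamma_F\coloneqq\sigma^{-1}(2^F)$ is a subcomplex homeomorphic to a ball of dimension $|F|-1$, and
\item $\sigma^{-1}(F)$ is the set of interior faces of $\Gamma_F$.
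\end{itemize}
For $F=\emptyset$ this means that $\sigma^{-1}(\emptyset)=\{\emptyset\}$. These are the topological subdivisions of \cite{Sta}. They are homology subdivisions, in the sense of \cite{Ath}, over every field.

For $E\in\Gamma$, put
\[
\tau(E)\coloneqq\bigcup_{v\in E}\sigma(v)\subseteq\sigma(E).
\]
The subdivision is \emph{quasi-geometric} if $|\tau(E)|\ge|E|$ for all $E$, and \emph{vertex-induced} if $\tau(E)=\sigma(E)$ for all $E$.

\begin{thm}[Stanley {\cite[Example 2.3, Theorem 3.3, Corollary 4.7]{Sta}}]\label{thm:stanley}
Let $\Gamma$ be a subdivision of $2^V$.
\begin{itemize}
\item[(i)] We have $\ell_0(\Gamma)=0$ and $\ell_i(\Gamma)=\ell_{d-i}(\Gamma)$ for all $i$. If $\Gamma$ is quasi-geometric, then every $\ell_i(\Gamma)$ is nonnegative.
\item[(ii)] Let $f_i^j$ count the faces $E$ with $|E|=i$ and $|\sigma(E)|=j$. For $d\ge3$,
\[
\ell_1(\Gamma)=f_1^d\qquad\text{and}\qquad\ell_2(\Gamma)=f_2^d-f_1^{d-1}-(d-1)f_1^d.
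\]
\end{itemize}
\end{thm}

Call an edge $e$ a \emph{chord} if $\tau(e)\ne\sigma(e)$.

\begin{lem}\label{lem:chord}
In a flag subdivision, the carrier of a face is the union of the carriers of its vertices and edges. Hence a flag subdivision is vertex-induced if and only if it has no chord.
\end{lem}
\begin{proof}
Let $F$ be this union for a face $E$. Then $F\subseteq\sigma(E)$. Moreover, $E$ is a clique of the flag complex $\Gamma_F$, so $E\in\Gamma_F$ and $\sigma(E)\subseteq F$.
\end{proof}

\section{Subdivisions of the tetrahedron}\label{sec:tetra}
We begin with a family of subdivisions for which $\ell_2=0$. Each is shaped like an open book: $n+1$ triangulated pages are bound along an edge $pq$, and the space between consecutive pages is filled by a cone.

\begin{defi}\label{def:book}
Let $n\ge1$. Take distinct vertices $p,q,z_0$ and $c_j,p_j,q_j,z_j$ for $j\in[n]$.
\begin{itemize}
\item Let $Q_0$ be the triangle on $\{p,q,z_0\}$, and let $P_0$ be the path $q,z_0,p$.
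\item For $j\in[n]$, let $Q_j$ be the cone with apex $z_j$ over the $4$-cycle $p,q,p_j,q_j$, and let $P_j$ be the path $q,p_j,q_j,p$.
\end{itemize}
Thus each $Q_j$ is a disk bounded by $P_j$ and the edge $pq$. Define
\[
\Gamma=\Gamma(n)\coloneqq\bigcup_{j=1}^n c_j*(Q_{j-1}\cup Q_j)
\]
and its subcomplexes
\begin{align*}
\Gamma_{123}&\coloneqq(c_1*P_1)\cup\bigcup_{j=2}^n c_j*(P_{j-1}\cup P_j),&\Gamma_{134}&\coloneqq2^{\{p,c_1,z_0\}},\\
\Gamma_{124}&\coloneqq Q_0\cup Q_n,&\Gamma_{234}&\coloneqq2^{\{q,c_1,z_0\}}.
\end{align*}
For $E\in\Gamma$, let $\sigma(E)$ be the set of $i\in[4]$ such that $E\notin\Gamma_{[4]\sm i}$.
\end{defi}

\begin{prop}\label{prop:book}
The complex $\Gamma(n)$ is a flag quasi-geometric subdivision of $2^{[4]}$. Its only chord is $pq$, and
\[
\ell_{[4]}(\Gamma(n),t)=(n-1)(t+t^3).
\]
\end{prop}
\begin{proof}
\textbf{It is a subdivision.} The complex $Q_{j-1}\cup Q_j$ is a disk with boundary $P_{j-1}\cup P_j$, so the cone over it is a PL $3$-ball. The $(j+1)$st cone meets the union of the first $j$ cones in the disk $Q_j$, which lies in the boundary of both. By induction, $\Gamma$ is a PL $3$-ball and
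\[
\partial\Gamma=Q_0\cup Q_n\cup\bigcup_{j=1}^n c_j*(P_{j-1}\cup P_j)=\Gamma_{123}\cup\Gamma_{124}\cup\Gamma_{134}\cup\Gamma_{234}.
\]
Likewise, $\Gamma_{123}$ is obtained from the disk $c_1*P_1$ by attaching disks along the boundary paths $P_1,\ldots,P_{n-1}$ in turn. It is therefore a disk, bounded by $P_n$ and the edges $pc_1$ and $qc_1$. The complex $\Gamma_{124}$ is a disk bounded by $P_0\cup P_n$. The pairwise intersections of the four disks are the paths
\[
\Gamma_{12}=P_n,\quad\Gamma_{13}=pc_1,\quad\Gamma_{14}=pz_0,\quad\Gamma_{23}=qc_1,\quad\Gamma_{24}=qz_0,\quad\Gamma_{34}=c_1z_0,
\]
and the triple intersections $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ are the vertices $p,q,c_1,z_0$. So each $\Gamma_F$ is a ball of dimension $|F|-1$ whose boundary is the union of the $\Gamma_{F'}$ with $F'\subsetneq F$, as required.

The carriers of the vertices are as follows, where $1\le j\le n-1$.
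\[
\begin{array}{c|cccccccc}
v&p&q&c_1&z_0&p_n,\,q_n&z_n&p_j,\,q_j,\,c_{j+1}&z_j\\ \hline
\sigma(v)&1&2&3&4&12&124&123&1234
\end{array}
\]

\noindent\textbf{It is flag.} Each $Q_j$ is flag, and every clique of $Q_0\cup\cdots\cup Q_n$ lies in a single $Q_j$. Hence any union of pages is a flag induced subcomplex of $Q_0\cup\cdots\cup Q_n$. This applies to $\Gamma_{124}$. Attaching a cone with a new apex over an induced subcomplex preserves flagness, so $\Gamma$ is flag. In the same way, $\Gamma_{123}$ arises from the triangle-free graph $P_1\cup\cdots\cup P_n$ by attaching cones over induced subgraphs. The other restrictions are simplices or paths.

\smallskip
\noindent\textbf{It is quasi-geometric.} Give color $1$ to $p$ and all $p_j$, color $2$ to $q$ and all $q_j$, color $3$ to all $c_j$, and color $4$ to all $z_j$. Each tetrahedron has four different colors. By the table, the color of each vertex belongs to its carrier. Thus $|\tau(E)|\ge|E|$ for every face $E$.

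\smallskip
\noindent\textbf{Its chords.} We have $\tau(pq)=12$ and $\sigma(pq)=124$, so $pq$ is a chord. The other edges fall into four groups.
\begin{itemize}
\item The edges of $\Gamma_F$ with $|F|=2$ have $\tau=F$.
\item The remaining edges of $\Gamma_{123}$ have $\tau=123$.
\item The remaining edges of $\Gamma_{124}$ contain $z_n$, so they have $\tau=124$.
\item The interior edges are $c_nz_n$ and the six edges at each of $z_1,\ldots,z_{n-1}$. They have $\tau=1234$.
\end{itemize}
None of these is a chord.

\smallskip
\noindent\textbf{Its local $h$-polynomial.} The table and the list above give
\[
f_1^4=n-1,\qquad f_1^3=3(n-1)+1,\qquad f_2^4=6(n-1)+1.
\]
By Theorem \ref{thm:stanley}, $\ell_1=\ell_3=n-1$ and $\ell_2=f_2^4-f_1^3-3f_1^4=0$.
\end{proof}

The next theorem answers Problem \ref{prob:main} in the negative. Indeed,
\[
at+bt^2+at^3=a\,t(1+t)^2+(b-2a)\,t^2
\]
is not $\gamma$-positive when $b<2a$, and is not unimodal when $b<a$.

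\begin{thm}\label{thm:tetra}
The local $h$-vectors of flag quasi-geometric subdivisions of $2^{[4]}$ are exactly the vectors $(0,a,b,a,0)$ with nonnegative integers $a$ and $b$. Each is attained by a subdivision that has exactly one chord and in which the face $234$ is not subdivided.
\end{thm}
\begin{proof}
Theorem \ref{thm:stanley}(i) excludes all other vectors. Given $a$ and $b$, start from $\Gamma(n)$ with $n=a+1$, whose local $h$-polynomial is $at+at^3$. We modify it by stellar subdivisions of edges, whose effect is computed in Lemma \ref{lem:edge} below.

The edge $c_np_n$ has carrier $123$, and its link is the path $q,z_n,q_n$. Subdividing it by a new vertex $r$ leaves the local $h$-polynomial unchanged. After this step the edge $z_nq_n$, whose carrier is $124$, has link $p_n,r,c_n,p$. Subdividing $z_nq_n$ therefore adds $t^2$. Both halves of that edge have the same carrier and link as the edge itself, so we can perform this step $b$ times in total.

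No subdivided edge contains $p$ or $q$, and none lies in $\Gamma_{234}$. By Lemma \ref{lem:edge}, the result is flag and quasi-geometric, and $pq$ is still its only chord.
\end{proof}

Recall that the \emph{stellar subdivision} $\Gamma'$ of $\Gamma$ at an edge $e=xy$ removes the faces containing $e$ and adds the faces $G\cup r$, $G\cup\{r,x\}$ and $G\cup\{r,y\}$ for $G\in\lk_\Gamma(e)$. Here $r$ is a new vertex. These three faces receive the carrier $\sigma(G\cup e)$, and the old faces keep their carriers. Edge subdivisions of flag vertex-induced subdivisions were studied in \cite[Section 6]{Ath}. We need the following quasi-geometric version.

\begin{lem}\label{lem:edge}
Let $\Gamma$ be a flag quasi-geometric subdivision of $2^V$, and let $\Gamma'$ be its stellar subdivision at $e=xy$.
\begin{itemize}
\item[(i)] $\Gamma'$ is a flag quasi-geometric subdivision of $2^V$.
\item[(ii)] If no chord of $\Gamma$ other than $e$ contains $x$ or $y$, then no new edge is a chord.
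\item[(iii)] If $|V|=4$, $|\sigma(e)|=3$, and $\lk_\Gamma(e)$ is a path with $m$ edges, then
\[
\ell_V(\Gamma',t)=\ell_V(\Gamma,t)+(m-2)t^2.
\]
\end{itemize}
\end{lem}
\begin{proof}
For (i), note that $\Gamma'_F=\Gamma_F$ if $e\notin\Gamma_F$, and that otherwise $\Gamma'_F$ is the stellar subdivision of $\Gamma_F$ at $e$. So $\Gamma'$ is a subdivision. Suppose $e\in\Gamma_F$. A clique of $\Gamma'_F$ avoiding $r$ is a face of $\Gamma_F$ not containing $e$. A clique containing $r$ consists of $r$, at most one of $x$ and $y$, and a set $G$ such that $G\cup e$ is a clique of $\Gamma_F$. In both cases the clique is a face of $\Gamma'_F$, so $\Gamma'$ is flag.

In any new face, $r$ can be replaced by an endpoint of $e$ missing from that face. This gives a face of $\Gamma$ of the same size. Since $\sigma(r)\supseteq\sigma(x)\cup\sigma(y)$, the replacement cannot enlarge $\tau$. Hence $\Gamma'$ is quasi-geometric.

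For (ii), the edges $rx$ and $ry$ have the same carrier as $r$. If $w$ is a vertex of $\lk_\Gamma(e)$, then Lemma \ref{lem:chord} gives
\[
\sigma(rw)=\sigma(e)\cup\sigma(xw)\cup\sigma(yw)=\sigma(e)\cup\sigma(w)=\tau(rw).
\]

For (iii), the number $f_1^4$ does not change and $f_1^3$ increases by one. No interior edge is removed. A new edge $rw$ is interior exactly when $e\cup w$ is a triangle lying in two tetrahedra, that is, when $w$ is one of the $m-1$ inner vertices of $\lk_\Gamma(e)$. Now apply Theorem \ref{thm:stanley}(ii).
\end{proof}

\begin{exa}
The subdivision $\Gamma=\Gamma(2)$ has $11$ vertices and $13$ tetrahedra. We have
\begin{align*}
h(\Gamma,t)&=1+7t+4t^2+t^3,&h(\Gamma_{123},t)&=1+5t+3t^2,\\
h(\Gamma_{124},t)&=1+3t+t^2,&h(\Gamma_{12},t)&=1+2t.
\end{align*}
Every other restriction is a simplex and has $h$-polynomial $1$. The constant terms in \eqref{eq:local} cancel, leaving
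\[
(7t+4t^2+t^3)-(5t+3t^2)-(3t+t^2)+2t=t+t^3.
\]
The local $\gamma$-vector is $(0,1,-2)$.
\end{exa}

\begin{rem}
Athanasiadis \cite[Example 3.4]{Ath} obtains $t+t^3$ by attaching a stellarly subdivided tetrahedron along a triangle. Our $\Gamma(n)$ uses a chain of $n-1$ octahedra with centers $z_1,\ldots,z_{n-1}$ instead. Attaching one such octahedron along a triangle would leave an empty triangle in the boundary. The book avoids this because all attaching triangles $\{p,q,c_j\}$ share the edge $pq$. That edge is missing from $\Gamma_{123}$, while the vertices $c_j$ are missing from $\Gamma_{124}$.
\end{rem}

\begin{rem}
The link of $pq$ in $\Gamma(n)$ is the path $z_0,c_1,z_1,\ldots,c_n,z_n$. By Lemmas \ref{lem:chord} and \ref{lem:edge}, subdividing $pq$ gives a flag vertex-induced subdivision with local $h$-polynomial $(n-1)t(1+t)^2$. This attains equality in the bound $\xi_2\ge0$ of \cite[Proposition 5.7]{Ath}.
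\end{rem}

\section{Higher-dimensional simplices}\label{sec:higher}
For quasi-geometric subdivisions we always have $\xi_0=0$ and $\xi_1=\ell_1\ge0$. We now show that no other local $\gamma$-coefficient is bounded below.

Let $\Gamma$ and $\Gamma'$ subdivide simplices on disjoint sets $V$ and $V'$. Their join subdivides $2^{V\cup V'}$, with carrier map $E\cup E'\mapsto\sigma(E)\cup\sigma'(E')$. Since $h$-polynomials multiply under joins, \eqref{eq:local} gives
\begin{equation}\label{eq:join}
\ell_{V\cup V'}(\Gamma*\Gamma',t)=\ell_V(\Gamma,t)\,\ell_{V'}(\Gamma',t);
\end{equation}
see \cite[Lemma 2.2]{AS}. A join of flag quasi-geometric subdivisions is flag and quasi-geometric, and its chords are those of the factors.

\begin{thm}\label{thm:higher}
Let $d\ge4$ and $2\le k\le d/2$, and let $a,b$ be nonnegative integers. There is a flag quasi-geometric subdivision $\Gamma$ of $2^{[d]}$, with exactly one chord, such that
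\[
\ell_{[d]}(\Gamma,t)=t^{k-1}(a+bt+at^2)(1+t)^{d-2k}.
\]
Thus $\xi_{k-1}(\Gamma)=a$, $\xi_k(\Gamma)=b-2a$, and all other local $\gamma$-coefficients vanish.
\end{thm}
\begin{proof}
Take the subdivision from Theorem \ref{thm:tetra}. Its restriction to $234$ is a simplex, whose local $h$-polynomial is zero. Lemma \ref{lem:susp} below, with $i=1$, raises the dimension by one and multiplies the local $h$-polynomial by $1+t$. It also preserves its own hypothesis, so we may apply it $d-2k$ times. Then take the join with $k-2$ copies of an edge subdivided at its midpoint. Each copy has local $h$-polynomial $t$ and no chord, so \eqref{eq:join} finishes the proof.
\end{proof}

\begin{lem}\label{lem:susp}
Let $\Gamma$ be a flag quasi-geometric subdivision of $2^V$, and suppose that $\ell_{V\sm i}(\Gamma_{V\sm i},t)=0$ for some $i\in V$. Let $W=V\cup i'$, where $i'\notin V$. Then $2^W$ has a flag quasi-geometric subdivision $\Gamma^+$, with the same chords as $\Gamma$, such that
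\[
\ell_W(\Gamma^+,t)=(1+t)\,\ell_V(\Gamma,t)\qquad\text{and}\qquad\ell_{W\sm i}(\Gamma^+_{W\sm i},t)=0.
\]
\end{lem}
\begin{proof}
Let $S$ consist of two new nonadjacent vertices $x$ and $y$, and put $\Gamma^+=\Gamma*S$. For $F\subseteq V$, let $F^+=F\cup i'$ if $i\in F$, and $F^+=F$ otherwise. For $E\in\Gamma$, define
\[
\sigma^+(E)=\sigma(E)^+,\qquad\sigma^+(E\cup x)=\sigma(E)^+\cup i,\qquad\sigma^+(E\cup y)=\sigma(E)^+\cup i'.
\]
For $F\subseteq V\sm i$, the restrictions are
\[
\Gamma^+_F=\Gamma_F,\qquad\Gamma^+_{F\cup i}=x*\Gamma_F,\qquad\Gamma^+_{F\cup i'}=y*\Gamma_F,\qquad\Gamma^+_{F\cup\{i,i'\}}=\Gamma_{F\cup i}*S.
\]
These are flag balls of the required dimensions. The interior faces of the two cones are $E\cup x$ and $E\cup y$, respectively, with $\sigma(E)=F$. Those of the suspension are $E$, $E\cup x$ and $E\cup y$ with $\sigma(E)=F\cup i$. Hence $\Gamma^+$ is a flag subdivision.

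The unions of the vertex carriers of $E$, $E\cup x$ and $E\cup y$ are $\tau(E)^+$, $\tau(E)^+\cup i$ and $\tau(E)^+\cup i'$. The first set has at least $|\tau(E)|$ elements, and the other two have exactly $|\tau(E)|+1$. So $\Gamma^+$ is quasi-geometric. Comparing these sets with $\sigma^+$ shows that no edge at $x$ or $y$ is a chord. Since $F\mapsto F^+$ is injective, the chords of $\Gamma^+$ are those of $\Gamma$.

Finally, let $d=|V|$ and put
\[
\alpha=\sum_{F\subseteq V\sm i}(-1)^{d-1-|F|}h(\Gamma_{F\cup i},t),\qquad\beta=\sum_{F\subseteq V\sm i}(-1)^{d-1-|F|}h(\Gamma_F,t).
\]
Then $\ell_V(\Gamma,t)=\alpha-\beta$, and $\beta=0$ by hypothesis. Coning preserves the $h$-polynomial and suspension multiplies it by $1+t$. Therefore $\ell_W(\Gamma^+,t)=(1+t)\alpha-2\beta+\beta$ and $\ell_{W\sm i}(\Gamma^+_{W\sm i},t)=\beta-\beta$, as claimed.
\end{proof}

\begin{cor}\label{cor:modes}
For every even $d\ge4$, some flag quasi-geometric subdivision of $2^{[d]}$ has a non-unimodal local $h$-vector. For $d=4r$, the local $h$-polynomial can be $t^r(1+t^2)^r$. Its coefficients have $r+1$ strict local maxima, and $\xi_{r+j}=(-2)^j\binom rj$ for $0\le j\le r$.
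\end{cor}
\begin{proof}
For the first statement, take $k=d/2$ and $b<a$ in Theorem \ref{thm:higher}. For the second, take the join of $r$ copies of $\Gamma(2)$ and expand $t^r\bigl((1+t)^2-2t\bigr)^r$.
\end{proof}

\section{A restriction imposed by flagness}\label{sec:restriction}
Theorem \ref{thm:tetra} might suggest that every local $h$-vector of a quasi-geometric subdivision also comes from a flag one. For larger simplices this is false.

\begin{thm}\label{thm:restriction}
Let $\Gamma$ be a flag quasi-geometric subdivision of $2^V$, where $|V|=d\ge5$. If $\ell_1(\Gamma)>0$, then $\ell_2(\Gamma)>0$.
\end{thm}

The proof uses Stanley's local face module, in the setting of Larson and Stapledon \cite[Section 2.2]{LS}. Let $\Gamma$ be quasi-geometric. Let $\mathbb K$ be the field of rational functions over $\mathbb Q$ in independent variables $a_{iw}$, one for each vertex $w$ and each $i\in\sigma(w)$. Put $a_{iw}=0$ for $i\notin\sigma(w)$, and write $\mathbf a_w=(a_{iw})_{i\in V}$. In the face ring $\mathbb K[\Gamma]$, put $\theta_i=\sum_w a_{iw}x_w$ and $x^E=\prod_{w\in E}x_w$. We use three known facts.
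\begin{itemize}
\item[(F1)] The $\theta_i$ form a linear system of parameters, so the vectors $\mathbf a_w$ with $w\in E$ are linearly independent for each face $E$. Let $L$ be the ideal of $A=\mathbb K[\Gamma]/(\theta_i:i\in V)$ generated by the $x^E$ with $E$ interior. Its degree $s$ part has dimension $\ell_s(\Gamma)$ \cite[Corollary 4.4 and Theorem 4.6]{Sta}.
\item[(F2)] Let $\widehat\Gamma$ be the sphere $\Gamma\cup(o*\partial\Gamma)$, where $o$ is a new vertex. The forms $\theta_i-x_o$ are a linear system of parameters for $\mathbb K[\widehat\Gamma]$. The quotient $\widehat A$ by these forms satisfies $\widehat A/(x_o)=A$ \cite[Section 2.2]{LS}.
\item[(F3)] For every facet $G$ of $\widehat\Gamma$, we have $x^G\ne0$ in $\widehat A$. Indeed, the degree $d$ part of $\widehat A$ is one-dimensional and spanned by facet monomials, and the monomials of adjacent facets are nonzero multiples of each other.
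\end{itemize}
Recall also that, in a triangulated ball, the link of an interior face is a homology sphere and the link of a boundary face is a homology ball. In dimension at most two these are spheres and balls. A homology sphere of positive dimension is a strongly connected pseudomanifold without boundary.

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Suppose that $\ell_1(\Gamma)>0$ and $\ell_2(\Gamma)=0$. Choose an interior vertex $v$, and let $N=\lk_\Gamma(v)$. For each vertex $w$ of $\Gamma$, the monomial $x_vx_w$ lies in the degree two part of $L$, which is zero. So $x_vx_w$ is a multiple of $x_o$ in $\widehat A$. Since $x_ox^E=0$ whenever $E$ is interior, we obtain
\begin{equation}\label{eq:vanish}
x_vx_wx^E=0\quad\text{in $\widehat A$, for every vertex $w$ and every interior face $E$ of $\Gamma$.}
\end{equation}

\noindent\textbf{Step 1: no face $E\in N$ with $|E|\le d-2$ is interior in $\Gamma$.} Otherwise, take a facet $G\supseteq E\cup v$ and a vertex $w\in G\sm(E\cup v)$. The face $G\sm\{v,w\}$ contains $E$, so it is interior. Then \eqref{eq:vanish} gives $x^G=0$, contradicting (F3).

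\smallskip
\noindent\textbf{Step 2: some $s\in V$ lies in the carrier of no vertex of $N$.} Let $R$ and $R'=(R\sm r)\cup r'$ be adjacent facets of $N$. Choose a linear functional $\lambda$ on $\mathbb K^V$ with $\lambda(\mathbf a_v)=1$ and $\lambda(\mathbf a_w)=0$ for $w\in R$. Multiplying the corresponding combination of the $\theta_i-x_o$ by $x_vx^{R\sm r}$ gives
\[
x_v^2\,x^{R\sm r}+\lambda(\mathbf a_{r'})\,x_vx^{R'}=0\quad\text{in }\widehat A.
\]
The first term vanishes by \eqref{eq:vanish} with $E=\{v\}$. By (F3), $\lambda(\mathbf a_{r'})=0$. Thus the vectors indexed by $R$ and by $R'$ span the same hyperplane. By strong connectivity, all facets of $N$ span a single hyperplane $H$.

Let $w$ be a vertex of $N$, and choose a facet $R$ of $N$ that avoids $w$. Then $H$ has an equation $\sum_i\mu_iX_i=0$ whose coefficients lie in the subfield generated by the $a_{iu}$ with $u\in R$. The $a_{iw}$ with $i\in\sigma(w)$ are algebraically independent over that subfield. Since $\mathbf a_w\in H$, it follows that $\mu_i=0$ for all $i\in\sigma(w)$. The equation of $H$ is unique up to a scalar, so any $s$ with $\mu_s\ne0$ works for all $w$.

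\smallskip
\noindent\textbf{Step 3: some edge $e\in N$ has $s\in\sigma(e)$.} Both $N$ and $\partial\Gamma$ are strongly connected pseudomanifolds of dimension $d-2$ without boundary. So $N\subseteq\partial\Gamma$ would force $N=\partial\Gamma$. This is impossible by Step 2, because $\partial\Gamma$ has a vertex with carrier $\{s\}$. Hence $N$ contains an interior face of $\Gamma$. The carrier of that face contains $s$, but the carriers of its vertices do not. Lemma \ref{lem:chord} supplies the edge $e$.

\smallskip
\noindent\textbf{Step 4: an alternating cycle.} Since $d\ge5$, there is a face $\rho\in N$ with $e\subseteq\rho$ and $|\rho|=d-3$. Then $Z=\lk_\Gamma(\rho\cup v)$ is a cycle. For every face $E\in N$ containing $\rho$, we have $s\in\sigma(E)\sm\tau(E)$. As $\Gamma$ is quasi-geometric,
\begin{equation}\label{eq:excess}
|\sigma(E)|\ge|E|+1.
\end{equation}
Let $w$ be a vertex of $Z$. By Step 1 and \eqref{eq:excess}, the carrier $\sigma(\rho\cup w)$ omits exactly one element of $V$. Call it $i(w)$, and note that $i(w)\ne s$.

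If $ww'$ is an edge of $Z$, then $\tau(\rho\cup\{w,w'\})$ has at least $d-1$ elements, so it equals $V\sm s$. It therefore contains $i(w)$, which must lie in $\sigma(w')$. Hence $i(w)\ne i(w')$. On the other hand, $\sigma(\rho)$ contains no label $i(w)$, and it omits at most two elements of $V$ by \eqref{eq:excess}. We conclude that $\sigma(\rho)=V\sm\{i,j\}$ for two elements $i\neq j$, and that the labels alternate between $i$ and $j$ around $Z$. In particular, $Z$ has even length. Let $w_1,w_2,w_3,w_4$ be consecutive vertices of $Z$ with labels $i,j,i,j$.

\smallskip
\noindent\textbf{Step 5: a contradiction to planarity.} The face $\rho$ lies in the boundary of each of the balls $\Gamma$, $\Gamma_{V\sm i}$ and $\Gamma_{V\sm j}$. So $D=\lk_\Gamma(\rho)$ is a disk, and the links of $\rho$ in $\Gamma_{V\sm i}$ and $\Gamma_{V\sm j}$ are paths $T_i$ and $T_j$ in $\partial D$. These paths share no edge, since faces of $\Gamma_{V\sm\{i,j\}}$ have at most $d-2$ vertices. Draw $D$ in the plane. Outside it, add a vertex $u_i$ joined to all vertices of $T_i$ and a vertex $u_j$ joined to all vertices of $T_j$. This can be done without crossings.

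We have $w_1,w_3\in T_i$ and $w_2,w_4\in T_j$. The resulting planar graph therefore contains the cycle $Z$, the four edges $vw_1,\ldots,vw_4$, and the paths $w_1,u_i,w_3$ and $w_2,u_j,w_4$. Together they form a subdivision of the complete graph $K_5$, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Flag quasi-geometric subdivisions of $2^{[d]}$ have the same set of local $h$-vectors as all quasi-geometric subdivisions of $2^{[d]}$ if and only if $d\le4$.
\end{cor}
\begin{proof}
By \cite{JMS}, the second set consists of all palindromic vectors of nonnegative integers with $\ell_0=0$. The case $d=1$ is trivial. For $d=2$, a path with $a$ inner vertices has local $h$-polynomial $at$. Applying Lemma \ref{lem:susp} to it gives $at+at^2$, which settles $d=3$. The case $d=4$ is Theorem \ref{thm:tetra}. For $d\ge5$, Theorem \ref{thm:restriction} excludes $t+t^{d-1}$.
\end{proof}

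\begin{rem}
For $d=5$, Theorem \ref{thm:higher} realizes every vector $(0,a,c,c,a,0)$ of integers with $0\le a\le c$. We do not know whether $0<c<a$ can occur.
\end{rem}

\section{A remark on spheres}\label{sec:spheres}
Athanasiadis \cite[Section 4]{Ath} completes a subdivision $\Gamma$ of $2^V$ to a subdivision of the boundary of the cross-polytope. One takes new vertices $u_i$ for $i\in V$ and sets
\[
\Delta(\Gamma)\coloneqq\bigcup_{F\subseteq V}\Gamma_F*2^{\{u_i:\,i\notin F\}}.
\]
Let $\Gamma$ be the subdivision constructed in Theorem \ref{thm:tetra}. The restrictions of $\Delta(\Gamma)$ to the faces of the cross-polytope are joins of some $\Gamma_F$ with a simplex, so they are flag and quasi-geometric. Stanley's locality formula \cite[Theorem 3.2]{Sta} reads
\[
h(\Delta(\Gamma),t)=\sum_{F\subseteq[4]}\ell_F(\Gamma_F,t)(1+t)^{4-|F|}.
\]
Setting $t=-1$ gives $\gamma_2(\Delta(\Gamma))=b-2a$, whereas the boundary of the cross-polytope has $\gamma_2=0$. Thus the monotonicity of $\gamma$-vectors conjectured in \cite[Conjecture 1.4]{Ath} also fails if ``vertex-induced'' is weakened to ``quasi-geometric''.

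This is consistent with \cite{DO,Choi}, because $\Delta(\Gamma)$ itself is not a flag complex. By Lemma \ref{lem:chord}, it has exactly one minimal nonface with more than two vertices, namely $\{p,q,u_4\}$.

\end{document}
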